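\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newcounter{boxcounter}
\newenvironment{mybox}[1]
{\refstepcounter{boxcounter}\par\medskip\noindent\hrulefill
 \begin{center}{\bf Box~\theboxcounter. #1}\end{center}}
{\par\noindent\hrulefill\par\medskip}

\begin{document}

\title{Cosmic Structure and the Whitehead Effect: \\
Improved Limits on the PPN Parameter $\xi$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The parametrized post-Newtonian (PPN) parameter $\xi$ measures whether distant
matter makes local gravity anisotropic. Its best limit,
$|\hat\xi|<3.9\times10^{-9}$, comes from the stable spin axes of two
millisecond pulsars and takes the distant matter to be the Galaxy. We show that
large-scale structure is a source about 90 times stronger. Its anisotropic
potential is a Gaussian random tensor whose covariance is fixed by the matter
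power spectrum. The probability of an accidentally small signal can therefore
be bounded analytically, without knowing how the pulsar spins are oriented on
the sky. If the PPN description extends to linear density modes with
$k\ge0.002\ \mathrm{Mpc}^{-1}$, the published pulsar data give
$|\hat\xi|<1.0\times10^{-10}$ at 95 percent confidence, nearly forty times
below the present limit. Lunar laser ranging gives the weak-field limit
$|\xi|<2.1\times10^{-7}$. Both limits weaken by less than a factor of five if
only modes with $k\ge0.016\ \mathrm{Mpc}^{-1}$ are admitted.
\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}
\label{intro}

Whitehead's theory of gravity agrees with general relativity (GR) on the
classical tests, and it survived for half a century. In 1971 Will pointed out
that in this theory the attraction between two nearby masses depends on their
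orientation relative to distant matter~\cite{will71}. The effect is now part of
the PPN formalism, where its strength is the parameter $\xi$~\cite{will73}.
GR has $\xi=0$, and any other value violates the strong equivalence principle.

The search for the effect has passed through three stages. Superconducting
gravimeters limited anomalous Earth tides, giving
$|\xi|\lesssim10^{-3}$~\cite{warburton}. Nordtvedt then noticed that the effect
makes a spinning body precess, and applied this to the Sun~\cite{nordtvedt87}.
His order-of-magnitude estimate of $10^{-7}$ became
$|\xi|\lesssim5\times10^{-6}$ when Shao and Wex followed the precession around
the Galactic orbit~\cite{shaowex}. Planetary perihelia have given a preliminary
limit of a few parts in $10^{6}$~\cite{iorio}. Finally, the pulse profiles of
PSRs B1937+21 and J1744--1134~\cite{shao13} gave~\cite{shaowex}
\begin{equation}
  |\hat\xi|<3.9\times10^{-9}\qquad(95\%\ \mathrm{CL}),
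  \label{old}
\end{equation}
where the hat marks the strong-field analogue of $\xi$. This is the entry in
Will's table of PPN limits~\cite{will14}, and it is still the limit quoted in
the recent review by Freire and Wex~\cite{freirewex}.

Each of these limits takes the source to be the Galaxy, with potential
$U_\mathrm{G}\approx5\times10^{-7}$. Later scrutiny of that choice concerned
the dark halo~\cite{mentock,gibbonswill}, which weakens the limits by a factor
of about 1.9~\cite{shaowex}. But the Whitehead effect responds to a potential,
and a potential falls off only as $1/r$. Density fluctuations on scales of
hundreds of megaparsecs produce potentials of order $10^{-5}$, and these are
anisotropic.

Extragalactic potentials have been exploited before, in tests of the
equivalence principle with kaons~\cite{kenyon} and with photons from distant
bursts, where their statistical description has also been
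used~\cite{nusser,reischke}. To our knowledge they have not been used to bound
$\xi$. The obstacle is that their anisotropy at our position has not been
measured, and it might happen to be small in just the directions that an
experiment probes. In this paper we compute its distribution and bound the
probability of such an accident. Under the assumptions of Box~\ref{box1} we
find, at 95 percent confidence,
\begin{equation}
  |\hat\xi|<1.0\times10^{-10}\quad\mbox{(pulsars)},
  \qquad
  |\xi|<2.1\times10^{-7}\quad\mbox{(lunar laser ranging)}.
  \label{main}
\end{equation}

We use only published data, and every number can be checked by hand. The PPN
conventions are those of~\cite{will14} and of \textit{Theory and Experiment in
Gravitational Physics}~\cite{tegp} (TEGP), with $G=c=1$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Preferred-Location Effects in the PPN Formalism}
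\label{ppn}

The results of this section are known (TEGP~6.3,
\cite{nordtvedt87,gibbonswill}). We derive them because we need them for an
arbitrary distribution of external matter.

\subsection{The anisotropic interaction}

The PPN metric contains the term $-2\xi\Phi_W$ in $g_{00}$, where
\begin{equation}
  \Phi_W=\int\rho'\rho''\,\frac{{\bf x}-{\bf x}'}{|{\bf x}-{\bf x}'|^3}\cdot
  \left(\frac{{\bf x}'-{\bf x}''}{|{\bf x}-{\bf x}''|}
  -\frac{{\bf x}-{\bf x}''}{|{\bf x}'-{\bf x}''|}\right)d^3x'\,d^3x''.
\end{equation}
Place the origin in a small local system, and consider an external mass element
at $R{\bf N}$, with $R$ large and $|{\bf N}|=1$. Write
${\bf x}-{\bf x}'=r{\bf n}$.

If the external element is at ${\bf x}''$, the expression in parentheses is
$-r[{\bf n}+({\bf n}\cdot{\bf N}){\bf N}]/R+O(R^{-2})$, and the kernel becomes
$-[1+({\bf n}\cdot{\bf N})^2]/(Rr)$. If it is at ${\bf x}'$, the kernel becomes
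$-1/(R|{\bf x}-{\bf x}''|)$.

The isotropic parts rescale the local gravitational constant, as do the other
PPN potentials that couple local to external mass. Terms involving external
matter alone affect the local system only through its free fall and through
negligible tides. What remains is the replacement
\begin{equation}
  \frac{1}{r}\to\frac{1}{r}\left(1+\xi\,{\bf n}\cdot Q\cdot{\bf n}\right),
  \qquad
  Q^{ab}\equiv\int_\mathrm{ext}\frac{\rho}{R}\,N^{\langle ab\rangle}\,d^3x ,
  \label{Qdef}
\end{equation}
in the Newtonian interaction, where
$N^{\langle ab\rangle}=N^aN^b-\frac13\delta^{ab}$. The tensor $Q$ is symmetric,
trace-free, and linear in the external density. A mass $m$ produces the extra
acceleration
\begin{equation}
  \delta{\bf a}=\frac{\xi m}{r^2}
  \left[\,2\,Q\cdot{\bf n}-3({\bf n}\cdot Q\cdot{\bf n})\,{\bf n}\,\right].
  \label{accel}
\end{equation}

\subsection{Precession of a spinning body}

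Summing Eq.~(\ref{accel}) over pairs of mass elements gives the self-torque
\begin{equation}
  \tau^j=-2\xi\,\epsilon^{jkl}Q^{lm}E^{km},
  \qquad
  E^{km}\equiv-\frac12\int\rho\rho'\,\frac{n^kn^m}{r}\,d^3x\,d^3x'.
\end{equation}
Consider a stationary fluid body rotating about the unit vector ${\bf s}$, with
angular velocity $\omega$ and rotational energy $T$. The tensor virial theorem
gives
\[
  E^{km}=-T(\delta^{km}-s^ks^m)-\delta^{km}\int p\,d^3x .
\]
Multiples of $\delta^{km}$ exert no torque, so the torque is
$2\xi T\,(Q\cdot{\bf s})\times{\bf s}$. Since the spin is $2T/\omega$,
\begin{equation}
  \dot{\bf s}=\xi\omega\,(Q\cdot{\bf s})\times{\bf s}.
  \label{precession}
\end{equation}
For a single distant mass this is Eq.~(8) of~\cite{shaowex}. For a neutron star
we replace $\xi$ by $\hat\xi$, as in that paper.

Let ${\bf K}$ be the unit vector from the body toward the Earth. Define the
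viewing angle by $\cos\theta={\bf s}\cdot{\bf K}$, and put
${\bf e}={\bf K}\times{\bf s}/\sin\theta$. Then Eq.~(\ref{precession}) gives
\begin{equation}
  \dot\theta=\xi\omega\;{\bf e}\cdot Q\cdot{\bf s}.
  \label{thetadot}
\end{equation}
Each pulsar thus measures one off-diagonal component of $Q$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The Whitehead Effect of Cosmic Structure}
\label{cosmic}

\subsection{Assumptions}

A homogeneous background contributes nothing to $Q$, by isotropy. We single out
the density perturbations in the band $k_{\min}\le k\le k_{\max}$, with
\begin{equation}
  k_{\min}=0.002\ \mathrm{Mpc}^{-1},\qquad k_{\max}=0.032\ \mathrm{Mpc}^{-1},
\end{equation}
and call their contribution $Q_\mathrm{c}$.

These modes are linear, with a density variance below 0.1 per unit $\ln k$.
They are also weak, slowly varying sources well inside the Hubble radius: the
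parameter $(H_0/k)^2$ that governs corrections from the expansion is at most
0.013. (For post-Newtonian expansions in an expanding universe
see~\cite{sanghai}.) Since $k_{\max}^{-1}\approx30$~Mpc, the Earth and both
pulsars see the same $Q_\mathrm{c}$.

\begin{mybox}{Assumptions about the source}
\label{box1}
\begin{enumerate}
\item \textbf{Range.} Modes in the band contribute to the local anisotropy
  according to Eq.~(\ref{Qdef}).
\item \textbf{Statistics.} These modes form an isotropic Gaussian field with
  the standard $\Lambda$CDM power spectrum.
\item \textbf{Remainder.} All other contributions to the measured quantities
  are statistically independent of $Q_\mathrm{c}$. Their size and distribution
  are otherwise arbitrary.
\end{enumerate}
\end{mybox}

The first assumption is the one that goes beyond earlier limits on $\xi$, which
need the PPN form only across the Galaxy. The accepted limits on the
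preferred-frame parameters already make a comparable assumption, since they
identify the preferred frame with that of the microwave
background~\cite{shao13}. We give results for shorter ranges as well.

The third assumption is the independence of Fourier modes in linear theory. It
means that we need no model of the Galaxy or of small-scale structure, and no
theory of modes near the Hubble scale.

It also allows any value of $\alpha_2$, which adds
$-\frac12\alpha_2w^{\langle a}w^{b\rangle}$ to $\xi Q^{ab}$, where ${\bf w}$ is
the velocity relative to the preferred frame. The band does contribute to
${\bf w}$. However, that contribution is odd in the wave direction
$\hat{\bf k}$, while $Q_\mathrm{c}$ will be seen to be even. The two are
therefore uncorrelated, and being Gaussian they are independent.

\subsection{The covariance of the anisotropic potential}

A mode $\delta\rho_{\bf k}e^{i{\bf k}\cdot{\bf x}}$ has Newtonian potential
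$U_{\bf k}=4\pi\delta\rho_{\bf k}/k^2$ at the origin. Doing the angular
integral in Eq.~(\ref{Qdef}), we find
\begin{equation}
  Q^{ab}_{\bf k}=-4\pi\,\delta\rho_{\bf k}\,\hat k^{\langle ab\rangle}
  \int_0^\infty j_2(kR)\,R\,dR
  =-2\,\hat k^{\langle ab\rangle}\,U_{\bf k}.
  \label{Qk}
\end{equation}
Here we used $\int_0^y t\,j_2(t)\,dt=2+\cos y-3y^{-1}\sin y$. A smooth cutoff
at large $R$ removes the oscillating term, just as it does for $U_{\bf k}$. The
anisotropic part of the potential is thus as large as the potential itself, on
every scale.

By Eq.~(\ref{Qk}), $Q_\mathrm{c}$ is Gaussian with zero mean. The angular
average of $\hat k^a\hat k^b\hat k^c\hat k^d$ is
$(\delta^{ab}\delta^{cd}+\delta^{ac}\delta^{bd}+\delta^{ad}\delta^{bc})/15$,
so that
\begin{eqnarray}
  \left\langle Q_\mathrm{c}^{ab}Q_\mathrm{c}^{cd}\right\rangle&=&\sigma^2
  \left(\delta^{ac}\delta^{bd}+\delta^{ad}\delta^{bc}
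  -\frac23\,\delta^{ab}\delta^{cd}\right),
  \label{cov}\\
  \sigma^2&=&\frac{4}{15}\int_{k_{\min}}^{k_{\max}}\Delta_U^2(k)\,\frac{dk}{k},
  \label{sigma}
\end{eqnarray}
where $\Delta_U^2$ is the variance of $U$ per unit $\ln k$. For any orthonormal
pair ${\bf e}$, ${\bf s}$, the component ${\bf e}\cdot Q_\mathrm{c}\cdot{\bf s}$
has standard deviation $\sigma$.

\subsection{The amplitude}

At the present epoch,
\begin{equation}
  \Delta_U^2(k)=\frac{9}{25}\,A_s\,g^2
  \left(\frac{k}{0.05\ \mathrm{Mpc}^{-1}}\right)^{n_s-1}{\cal T}^2(k),
  \label{spectrum}
\end{equation}
where ${\cal T}$ is the transfer function and $g$ is the decay of the potential
since matter domination. We take $A_s=2.10\times10^{-9}$, $n_s=0.965$,
$\Omega_m=0.315$, $\Omega_mh^2=0.143$ and $\Omega_bh^2=0.0224$~\cite{planck},
for which $g=0.787$~\cite{carroll}.

For ${\cal T}$ we use Eqs.~(26) and (28)--(31) of Eisenstein and
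Hu~\cite{eh}. With these parameters and $k$ in $\mathrm{Mpc}^{-1}$, they read
\begin{eqnarray}
  {\cal T}&=&\left[1+\frac{q^2}{\ln(2e+1.8q)}
  \left(14.2+\frac{731}{1+62.5q}\right)\right]^{-1},\nonumber\\
  q&=&7.126\,k\left[0.799+\frac{0.201}{1+(64.4k)^4}\right]^{-1}.
\end{eqnarray}

\begin{table}[hptb]
\caption{The spectrum of the potential, and the limits obtained when the value
of $k$ in each row is used as $k_{\min}$. Both limits scale as $1/\sigma$.}
\label{spectrumtable}
\renewcommand{\arraystretch}{1.2}
\centering
\begin{tabular}{c|ccc|ccc}
\hline\hline
$k$ & $q$ & ${\cal T}$ & $\Delta_U^2$ & Lower bound & Limit on & Limit on\\
($\mathrm{Mpc}^{-1}$) & & & ($10^{-10}$) & on $\sigma$ ($10^{-5}$)
 & $\hat\xi$ ($10^{-10}$) & $\xi$ ($10^{-7}$)\\
\hline\hline
0.002 & 0.0143 & 0.954 & 4.77  & 1.25 & 1.0 & 2.1\\
0.004 & 0.0285 & 0.883 & 3.99  & 0.91 & 1.4 & 2.8\\
0.008 & 0.0578 & 0.748 & 2.79  & 0.57 & 2.2 & 4.5\\
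0.016 & 0.1276 & 0.527 & 1.35  & 0.27 & 4.7 & 9.4\\
0.032 & 0.2817 & 0.296 & 0.416 & ---  & --- & ---\\
\hline\hline
\end{tabular}
\end{table}

The values are listed in Table~\ref{spectrumtable}. Because $\Delta_U^2$
decreases with $k$, the integral over each octave is at least $\ln2$ times the
value at its upper end. Hence
\[
  \sigma^2\ge\frac{4\ln2}{15}\,(3.99+2.79+1.35+0.41)\times10^{-10},
\]
and we adopt
\begin{equation}
  \sigma=1.25\times10^{-5}.
  \label{sigmavalue}
\end{equation}
This lower sum is 20 percent below the trapezoidal estimate of $\sigma^2$. That
margin covers the errors of a few percent in $A_s$ and ${\cal T}$.

For comparison, the Galactic tensor of~\cite{shaowex} is
$U_\mathrm{G}N^{\langle ab\rangle}$ with $U_\mathrm{G}=5.4\times10^{-7}$.
Averaged over orientations, its rms off-diagonal component is
$U_\mathrm{G}/\sqrt{15}=1.4\times10^{-7}$. The cosmic source is 90 times
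stronger.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Tests of the Parameter $\xi$}
\label{tests}

\subsection{Bounding a random signal}
\label{method}

Let $y_i$ be a set of measurements that vanish in GR, each divided by its
quoted error, and let $\chi^2=\sum_iy_i^2$. We exclude a value of $\xi$ when
\begin{equation}
  {\cal P}(\xi)\equiv\mathrm{Prob}_\xi\left(\chi\le\chi_\mathrm{obs}\right)
  \le0.05 .
\end{equation}
The probability is taken over the cosmic field, the noise, and any uncertain
angles. This rule excludes the true value at most five percent of the time.

We bound ${\cal P}$ using the fact that a probability cannot exceed a volume
times the largest value of the density. For a standard normal variable $X$ and
any constants $A$ and $B$,
\begin{equation}
  \mathrm{Prob}\left(|AX+B|\le\chi_\mathrm{obs}\right)\le
  \min\left(1,\frac{\ell}{|A|}\right),
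  \qquad
  \ell\equiv\sqrt{\frac{2}{\pi}}\;\chi_\mathrm{obs}.
  \label{smallball}
\end{equation}
The right-hand side does not depend on $B$. For this reason the remainder in
Box~\ref{box1} never has to be modelled.

\subsection{Solitary millisecond pulsars}
\label{pulsars}

\subsubsection{The pulse widths}

Shao et al.~\cite{shao13} fitted linear drifts to the pulse widths $W$ of
B1937+21 and J1744--1134 over about 15 years (Table~\ref{data}). They give
separate results for the main pulse and the interpulse of B1937+21, and we use
both. Treating the three errors as independent and Gaussian, we have
\begin{equation}
  \chi^2_\mathrm{obs}=\left(\frac{3.2}{3.4}\right)^2
  +\left(\frac{3.5}{6.6}\right)^2+\left(\frac{1.3}{7.2}\right)^2=1.20,
  \qquad \ell=0.874 .
\end{equation}

\begin{table}[hptb]
\caption{Pulsar data from Table~1 of~\cite{shao13}, where $\theta$ and $\mu$
are called $\zeta$ and $\alpha$. The last row follows from
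Eq.~(\ref{response}).}
\label{data}
\renewcommand{\arraystretch}{1.3}
\centering
\begin{tabular}{l|ccc}
\hline\hline
 & B1937+21 & B1937+21 & J1744--1134\\
 & main pulse (M) & interpulse (I) & (J)\\
\hline\hline
Period (ms) & 1.5578 & 1.5578 & 4.0745\\
Viewing angle $\theta$ (deg) & $80\pm3$ & $80\pm3$ & $85^{+3}_{-12}$\\
Magnetic inclination $\mu$ (deg) & $75^{+8}_{-6}$ & $105^{+6}_{-8}$
 & $51^{+16}_{-19}$\\
$W$ (deg) & 8.281 & 10.245 & 12.53\\
$\dot W$ ($10^{-3}\ \mathrm{deg\ yr}^{-1}$) & $-3.2\pm3.4$ & $3.5\pm6.6$
 & $1.3\pm7.2$\\
\hline
$\kappa$ ($10^{16}$) & 5.94 & 2.475 & 0.7097\\
\hline\hline
\end{tabular}
\end{table}

We adopt the beam model that underlies Eq.~(\ref{old}). The beam is a cone of
fixed half-angle $\psi$ about a magnetic axis at fixed inclination $\mu$, so
that
\[
  \cos\psi=\cos\mu\cos\theta+\sin\mu\sin\theta\cos(W/2).
\]
Differentiating gives
\begin{equation}
  \dot W=\frac{2D\,\dot\theta}{\sin(W/2)},
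  \qquad
  D\equiv\cos(W/2)\cot\theta-\cot\mu .
\end{equation}
Let $\delta_i$ be the error of $\dot W_i$ in $\mathrm{rad\ s}^{-1}$, and put
$y_i=\dot W_i/\delta_i$. By Eq.~(\ref{thetadot}), the cosmic contribution to
$y_i$ is
\begin{equation}
  \kappa_iD_i\,\hat\xi\;{\bf e}\cdot Q_\mathrm{c}\cdot{\bf s},
  \qquad
  \kappa_i\equiv\frac{2\omega}{\delta_i\sin(W_i/2)} .
  \label{response}
\end{equation}

We label B1937+21 by 1 and J1744--1134 by 2, and define their sensitivities
\begin{equation}
  g_1=\left(\kappa_\mathrm{M}^2D_\mathrm{M}^2
  +\kappa_\mathrm{I}^2D_\mathrm{I}^2\right)^{1/2},
  \qquad
  g_2=\kappa_\mathrm{J}|D_\mathrm{J}| .
\end{equation}
The two poles of B1937+21 have supplementary inclinations, so $\mu$ cancels in
the sum $D_\mathrm{M}+D_\mathrm{I}=1.9934\cot\theta_1$. The Cauchy--Schwarz
inequality then gives, for every value of $\mu$,
\begin{equation}
  g_1\ge\frac{|D_\mathrm{M}+D_\mathrm{I}|}
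  {(\kappa_\mathrm{M}^{-2}+\kappa_\mathrm{I}^{-2})^{1/2}}
  \ge4.55\times10^{16}\,|\cot\theta_1| .
  \label{g1}
\end{equation}
For J1744--1134, put $b=\theta_2-\mu_\mathrm{J}$. Then
\[
  D_\mathrm{J}\sin\theta_2=-\frac{\sin b}{\sin\mu_\mathrm{J}}
  -\left[1-\cos(W_\mathrm{J}/2)\right]\cos\theta_2 ,
\]
and therefore
\begin{equation}
  g_2\sin\theta_2\ge7.09\times10^{15}\left(|\sin b|-0.006\right).
  \label{g2}
\end{equation}

\subsubsection{The unknown spin directions}

The position angles of the spins on the sky are not measured. Past precession
does not correlate them with $Q_\mathrm{c}$. The flow~(\ref{precession})
preserves area on the sphere of spin directions, so a distribution that is
isotropic at birth stays isotropic whatever $Q$ may be. (Like the earlier
analysis, we neglect dissipative alignment.) We therefore take the position
angles to be uniform and independent.

By Eq.~(\ref{cov}), the variables
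$X_i={\bf e}_i\cdot Q_\mathrm{c}\cdot{\bf s}_i/\sigma$ are standard normal for
any orientation. Only their correlation $C$ depends on the position angles. It
is given by
\[
  C=t_1^{ab}t_2^{ab},\qquad
  t_i^{ab}=\frac{e_i^as_i^b+s_i^ae_i^b}{\sqrt2},
\]
where each $t_i$ is a symmetric trace-free tensor of unit norm.

We need a lower bound on $1-C^2$. Write
${\bf s}_2=\cos\theta_2\,{\bf K}_2+\sin\theta_2\,{\bf u}$, where ${\bf u}$ lies
in the plane of the sky at position angle $\eta$. Let $\Pi$ be the
two-dimensional space of symmetric trace-free tensors transverse to
${\bf K}_2$. The projection of $t_2$ on $\Pi$ is
$\sin\theta_2\,(e_2^au^b+u^ae_2^b)/\sqrt2$. It has norm $\sin\theta_2$, and it
turns through $2\eta$ within $\Pi$ when ${\bf u}$ turns through $\eta$.

Since $\Pi$ has two dimensions, it contains a unit tensor $v$ orthogonal to
$t_1$, and $v$ does not depend on $\eta$. Bessel's inequality for the
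orthonormal pair $t_1$, $v$ gives $C^2+(t_2^{ab}v^{ab})^2\le1$. Hence
\begin{equation}
  \sqrt{1-C^2}\ge\sin\theta_2\,|\sin\phi|,
  \qquad \phi=2\eta+\mathrm{const},
  \label{corr}
\end{equation}
and $\phi$ is uniformly distributed.

\subsubsection{The probability of a null result}

Put $x=|\hat\xi|\sigma$, and for the moment fix all the angles and the
remainder. Resolve $(y_\mathrm{M},y_\mathrm{I})$ into components $y_\parallel$
along $(\kappa_\mathrm{M}D_\mathrm{M},\kappa_\mathrm{I}D_\mathrm{I})$ and
$y_\perp$ across it. Both widths respond to the same $\dot\theta_1$, so
$y_\perp$ is pure noise of unit variance. Up to signs,
\begin{equation}
  y_\parallel=xg_1X_1+B_1,
  \qquad
  y_\mathrm{J}=xg_2\left(CX_1+\sqrt{1-C^2}\,Z\right)+B_2 .
\end{equation}
Here $Z$ is standard normal and independent of $X_1$, and the $B_i$ contain the
noise and the remainder.

The event $\chi\le\chi_\mathrm{obs}$ requires each of $|y_\mathrm{J}|$,
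$|y_\parallel|$ and $|y_\perp|$ to be at most $\chi_\mathrm{obs}$. We apply
Eq.~(\ref{smallball}) first to $Z$ and then to $X_1$, and finally integrate
over the noise. The probability of the event is at most
\begin{equation}
  \mathrm{erf}\left(\frac{\chi_\mathrm{obs}}{\sqrt2}\right)
  \min\left(1,\frac{\ell}{xg_1}\right)
  \min\left(1,\frac{\ell}{xg_2\sqrt{1-C^2}}\right).
\end{equation}

Next we insert Eq.~(\ref{corr}) and average over $\phi$. For $0<u\le1$,
\begin{equation}
  H(u)\equiv\frac2\pi\int_0^{\pi/2}\min\left(1,\frac{u}{\sin\phi}\right)d\phi
  =\frac2\pi\left[\arcsin u+u\ln\frac{1+\sqrt{1-u^2}}{u}\right].
\end{equation}
This function increases with $u$, and the integral equals 1 for $u\ge1$. The
beam angles of the two pulsars are measured independently, so averaging over
them gives
\begin{equation}
  {\cal P}(\hat\xi)\le
  \mathrm{erf}\left(\frac{\chi_\mathrm{obs}}{\sqrt2}\right)
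  \left\langle\min\left(1,\frac{\ell}{xg_1}\right)\right\rangle
  \left\langle H\!\left(\frac{\ell}{xg_2\sin\theta_2}\right)\right\rangle .
  \label{master}
\end{equation}
The right-hand side is a non-increasing function of $|\hat\xi|$.

\subsubsection{The limit}

We evaluate Eq.~(\ref{master}) at $|\hat\xi|=1.0\times10^{-10}$, where
$x=1.25\times10^{-15}$. By Eqs.~(\ref{g1}) and (\ref{g2}), the two quantities
to be averaged are at most
\begin{equation}
  f_1=\min\left(1,\;0.0154\,|\tan\theta_1|\right),
  \qquad
  f_2=H\!\left(\frac{0.0987}{|\sin b|-0.006}\right),
\end{equation}
with $f_2=1$ when $|\sin b|\le0.006$.

We take $\theta_1=80^\circ\pm3^\circ$ and $b=34^\circ\pm20^\circ$ to be
Gaussian. The second width combines the two errors in Table~\ref{data} that
lead toward the insensitive geometry $b=0$, namely $12^\circ$ and $16^\circ$.
In Table~\ref{bins} we divide each range into intervals and assign to each
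interval its least favorable value.

\begin{table}[hptb]
\caption{Upper bounds on the two averages in Eq.~(\ref{master}). Angles are in
degrees. The probability that $|b|>135^\circ$ is below $10^{-6}$.}
\label{bins}
\renewcommand{\arraystretch}{1.2}
\centering
\begin{tabular}{ccc|ccc}
\hline\hline
$\theta_1$ & Probability & $\max f_1$ & $|b|$ & Probability & $\max f_2$\\
\hline\hline
$<80$  & 0.5000 & 0.088 & 0--10   & 0.101 & 1\\
80--82 & 0.2475 & 0.110 & 10--20  & 0.137 & 0.822\\
82--84 & 0.1613 & 0.147 & 20--30  & 0.182 & 0.545\\
84--86 & 0.0685 & 0.221 & 30--45  & 0.289 & 0.420\\
86--88 & 0.0189 & 0.442 & 45--135 & 0.291 & 0.328\\
$>88$  & 0.0038 & 1     & & &\\
\hline
\multicolumn{3}{c|}{$\langle f_1\rangle<0.123$} &
\multicolumn{3}{c}{$\langle f_2\rangle<0.531$}\\
\hline\hline
\end{tabular}
\end{table}

Since $\mathrm{erf}(\sqrt{0.6})=0.727$, we obtain
\[
  {\cal P}<0.727\times0.123\times0.531<0.048 .
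\]
Larger values of $|\hat\xi|$ are excluded as well, because the bound is
monotonic. Thus
\begin{equation}
  |\hat\xi|<1.0\times10^{-10}\qquad(95\%\ \mathrm{CL}).
  \label{pulsarlimit}
\end{equation}

As in~\cite{shao13,shaowex}, we have treated the drift as linear in time. This
is accurate at the limit, where the rms change of $\theta_1$ over the whole
data span is about $0.1^\circ$.

\subsection{Lunar laser ranging}
\label{llr}

The Moon provides a weak-field test that needs no beam model. In the
gravitational sector of the Standard Model Extension~\cite{bailey}, the
trace-free spatial coefficients $\bar s^{ab}$ produce the relative acceleration
\[
  \frac{m}{r^2}\left[\bar s\cdot{\bf n}
  -\frac32({\bf n}\cdot\bar s\cdot{\bf n})\,{\bf n}\right].
\]
This is Eq.~(\ref{accel}) with $\bar s^{ab}=2\xi Q^{ab}$. Bourgoin et
al.~\cite{bourgoin} included this acceleration in a global fit to 48 years of
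ranging data. (Their model also contains a light-time correction of order
$\bar s\times10$~m, which is negligible here.) Their simultaneous estimates,
with systematic errors included, are listed in Table~\ref{llrtable}. They give
$\chi^2_\mathrm{obs}=1.48$.

\begin{table}[hptb]
\caption{Lunar ranging estimates from Eq.~(4) and Table~II of~\cite{bourgoin}.
The cosmic contribution to each combination has standard deviation
$2|\xi|\sigma c_i$.}
\label{llrtable}
\renewcommand{\arraystretch}{1.2}
\centering
\begin{tabular}{l|cc}
\hline\hline
Combination & Estimate ($10^{-12}$) & $c_i$\\
\hline\hline
$\bar s^{XY}$ & $-0.5\pm3.6$ & 1\\
$\bar s^{XZ}$ & $2.1\pm3.0$ & 1\\
$\bar s^{XX}-\bar s^{YY}$ & $2\pm11$ & 2\\
$0.35(\bar s^{XX}+\bar s^{YY}-2\bar s^{ZZ})-0.94\,\bar s^{YZ}$ & $3.0\pm3.1$
 & 1.534\\
\hline\hline
\end{tabular}
\end{table}

By Eq.~(\ref{cov}), the five quantities
\[
  Q_\mathrm{c}^{XY},\quad Q_\mathrm{c}^{XZ},\quad Q_\mathrm{c}^{YZ},\quad
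  Q_\mathrm{c}^{XX}-Q_\mathrm{c}^{YY},\quad
  Q_\mathrm{c}^{XX}+Q_\mathrm{c}^{YY}-2Q_\mathrm{c}^{ZZ}
\]
are independent, with variances $1$, $1$, $1$, $4$ and $12$ in units of
$\sigma^2$. The cosmic contributions to the four measured combinations are
therefore independent, with the coefficients $c_i$ shown in the table.

Let $\delta_i$ now denote the errors in Table~\ref{llrtable}. For fixed noise
and remainder, the joint density of the four $y_i$ is at most
$(2\pi)^{-2}\prod_i\delta_i/(2|\xi|\sigma c_i)$. The ball
$\chi\le\chi_\mathrm{obs}$ has volume $\pi^2\chi^4_\mathrm{obs}/2$. Hence
\begin{equation}
  {\cal P}(\xi)\le\frac{\chi^4_\mathrm{obs}}{8\,(2|\xi|\sigma)^4}
  \prod_i\frac{\delta_i}{c_i}
  =\frac{\chi^4_\mathrm{obs}}{8}
  \left(\frac{3.31\times10^{-12}}{2|\xi|\sigma}\right)^4 .
  \label{llrP}
\end{equation}
This holds whatever the distribution of the measurement errors and whatever
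their correlations. The right-hand side falls to 0.05 at
$|\xi|=2.03\times10^{-7}$, so that
\begin{equation}
  |\xi|<2.1\times10^{-7}\qquad(95\%\ \mathrm{CL}).
  \label{llrlimit}
\end{equation}
This is more than twenty times below the solar-spin limit of~\cite{shaowex},
and it needs no assumption about the alignment of the young Sun.

\subsection{Dependence on the assumptions}
\label{robust}

\begin{itemize}
\item \textbf{Range.} Raising $k_{\min}$ changes only $\sigma$, with the
  results shown in Table~\ref{spectrumtable}. Even the single octave from
  $0.016$ to $0.032\ \mathrm{Mpc}^{-1}$ improves on Eq.~(\ref{old}) by a factor
  of eight. A theory whose Whitehead interaction is cut off well below 30~Mpc
  is not constrained by our argument, and Eq.~(\ref{old}) remains the relevant
  limit for it.

\item \textbf{The second pulsar.} Replacing the last factor of
  Eq.~(\ref{master}) by 1 removes all dependence on the position angles and on
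  the geometry of J1744--1134. At $|\hat\xi|=1.9\times10^{-10}$, rescaling the
  first five entries for $f_1$ in Table~\ref{bins} gives
  $\langle f_1\rangle<0.067$ and ${\cal P}<0.049$. The limit is then still
  twenty times below Eq.~(\ref{old}).

\item \textbf{Favorable noise.} Both values of $\chi^2_\mathrm{obs}$ lie below
  their means in GR, which are 3 and 4. If we use the means instead, the same
  rescaling gives ${\cal P}<0.917\times0.098\times0.531<0.048$ at
  $|\hat\xi|=2\times10^{-10}$. Equation~(\ref{llrP}) gives
  $|\xi|<3.4\times10^{-7}$.

\item \textbf{Beam model and statistical method.} Any error in the cone model
  affects Eq.~(\ref{pulsarlimit}) as it affects Eq.~(\ref{old}). Shao and Wex
  derived their limit from Monte Carlo probability densities and did not
  include the interpulse, so the two procedures differ. The improvement in the
  limit, a factor of 39, is smaller than the factor of 90 gained in the source.
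\end{itemize}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Conclusions}

If the Whitehead interaction reaches to the scale of cosmic structure, that
structure is a much stronger source of it than the Galaxy. Existing
measurements then give $|\hat\xi|<1.0\times10^{-10}$ for neutron stars and
$|\xi|<2.1\times10^{-7}$ in the weak field. The first is nearly forty times
below the published limit, and about seventy times below that limit once it is
corrected for the distribution of mass in the Galaxy. The measured isotropy of
local gravity is unchanged by our analysis. The gain comes from showing that a
given $\xi$ predicts a much larger anisotropy than had been supposed.

Both limits are statistical, and much of the remaining margin pays for the
chance that the measured components of $Q$ are accidentally small. Profile
measurements of a few more solitary pulsars would probe all five components and
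reduce that cost. A reconstruction of $Q$ from galaxy surveys and peculiar
velocities would go further, by predicting the direction in which each spin
should move.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
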